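\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{J}}
\newcommand{\dual}{\operatorname{D}}
\newcommand{\Clu}{\mathcal{C}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\calg}[1]{\operatorname{C}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
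\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Admissible cuts of cluster-tilted algebras]{Admissible cuts of cluster-tilted algebras\\ with an arbitrary quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an algebra of global dimension at most two whose endomorphism algebra $\calg{A}$ in Amiot's cluster category is finite-dimensional. Barot and Trepode used admissible cuts to decide when $\calg{A}$ is a given cluster-tilted algebra with a cyclically oriented quiver. We extend their theorem to all cluster-tilted algebras, and also to all cyclically oriented quivers, and we show that the answer depends only on the Cartan matrix of $A$. The theorem does not extend to all rigid Jacobian algebras. The main step is to prove that no cluster-tilting object in the cluster category of $A$ has a loop or a $2$-cycle in its quiver.
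\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic and $A$ is a basic finite-dimensional $k$-algebra with $\gldim A\leq 2$. Amiot \cite{Amiot} attached to $A$ a triangulated category $\Clu_A$, its \emph{cluster category}, in which $A$ has the endomorphism algebra
$$
\calg{A}=\operatorname{T}_A(\Ext^2_A(\dual A,A)).
$$
If $\calg{A}$ is finite-dimensional, then $\Clu_A$ is Hom-finite and $2$-Calabi--Yau, and $A$ is a cluster-tilting object in it. For an acyclic quiver $\Delta$, the endomorphism algebras of the basic cluster-tilting objects of $\Clu_{k\Delta}$ are the \emph{cluster-tilted algebras} of type $\Delta$.

A cycle in the underlying graph of a quiver is \emph{chordless} if its vertices are distinct and no further arrow joins two of them. A quiver is \emph{cyclically oriented} if it has no loops, $2$-cycles or multiple arrows and all its chordless cycles are oriented. An \emph{admissible cut} is a set of arrows meeting every oriented chordless cycle exactly once. Barot and Trepode \cite[Theorem 1.2]{BT} considered a cluster-tilted algebra $C$ with a cyclically oriented quiver and an algebra $A$ with $\calg{A}$ finite-dimensional. Their theorem says that $\calg{A}\simeq C$ exactly when $A\simeq C/\gen{\Sigma}$ for an admissible cut $\Sigma$.

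In this article we show that either of the two hypotheses on $C$ can be removed. We also show that the Cartan matrix of $A$ already decides whether $\calg{A}\simeq C$.

Let $r(A)=\sum_{i,j}\dim\Ext^2_A(S_i,S_j)$ be the number of minimal relations of $A$. We call a cut $\Sigma$ with quotient $A$ \emph{tight} if $|\Sigma|=r(A)$. In \cite{BT} it is understood that every arrow of a cut lies on an oriented chordless cycle. Such cuts turn out to be tight, but for general quivers they do not suffice, see Example~\ref{ex:affine}. We write $\bb(Q)$ for the exchange matrix of a quiver $Q$, whose entry $(i,j)$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. For the Cartan matrix $\KK_A=(\dim e_iAe_j)_{i,j}$ we put
$$
\bb(A)=(\KK_A^{-1})^{\top}-\KK_A^{-1}.
$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gldim A\leq2$ and let $\calg{A}$ be finite-dimensional. Let $C$ be an algebra with quiver $Q$ of one of the following kinds:
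\begin{itemize}
\item[(i)] any cluster-tilted algebra;
\item[(ii)] the Jacobian algebra of the sum of all chordless cycles of any cyclically oriented quiver;
\item[(iii)] the Jacobian algebra of a non-degenerate potential which is the only one on $Q$, up to right equivalence and a scalar factor.
\end{itemize}
Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\calg{A}\simeq C$.
\item[(b)] $A$ is the quotient of $C$ by a tight admissible cut.
\item[(c)] $\bb(A)=\bb(Q)$ for some numbering of the vertices.
\end{itemize}
In {\rm(b)}, tightness is automatic if every arrow of the cut lies on an oriented chordless cycle.
\end{theorem}

The algebras considered in \cite{BT} belong to both (i) and (ii), by \cite[Corollary 4.6]{BT}. For $k=\mathbb C$, case (iii) includes the triangulations of marked surfaces with non-empty boundary, other than the torus with one marked point \cite{GLS}. We prove (a)$\Rightarrow$(b)$\Rightarrow$(c) for every Jacobian algebra $C$. Some hypothesis is needed to return to (a): in Example~\ref{ex:rigid}, (b) holds and (a) fails for a finite-dimensional Jacobian algebra with a rigid potential.

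Theorem~\ref{thm:main} is proved in Section~\ref{sec:cuts}. Cluster-tilted algebras are determined by their quivers \cite[Corollary 2.4]{BIRS}, but this fact applies to $\calg{A}$ only once $\calg{A}$ is known to be cluster-tilted. We obtain that from the next theorem, proved in Section~\ref{sec:quivers}, which assumes nothing about the quiver or the type of $\calg{A}$.

\begin{theorem}\label{thm:structure}
Let $\gldim A\leq2$ and let $\calg{A}$ be finite-dimensional. For every cluster-tilting object $T$ of $\Clu_A$, the quiver of $\End_{\Clu_A}(T)$ has no loops and no $2$-cycles. In particular, the quiver with potential associated with $A$ is non-degenerate.
\end{theorem}

In the cluster-tilted case the Cartan matrix determines $A$ itself.

\begin{corollary}\label{cor:cartan}
Let $A$ and $A'$ have global dimension at most two and the same Cartan matrix. If $\calg{A}$ is cluster-tilted and $\calg{A'}$ is finite-dimensional, then $A\simeq A'$.
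\end{corollary}

Finite dimension cannot be omitted from these three statements.

\begin{example}
Let $A'$ have arrows $\alpha\colon1\to2$, $\beta\colon2\to3$, $\gamma\colon1\to3$ and the relation $\alpha\beta=0$. It has global dimension two and the Cartan matrix of the path algebra of $1\to2\to3$. The quiver of $\calg{A'}$ has a $2$-cycle through $\gamma$, and no power of this cycle vanishes in $\calg{A'}$.
\end{example}

We also get a version of \cite[Theorem 1.4]{BT} for all trees, in which $\calg{A}$ is not assumed to be cluster-tilted.

\begin{corollary}\label{cor:tree}
Let $\gldim A\leq 2$ and let $\Delta$ be a quiver whose underlying graph is a tree. Then $A$ is derived equivalent to $k\Delta$ if and only if $\calg{A}$ is finite-dimensional and $\bb(A)$ is mutation equivalent to $\bb(\Delta)$.
\end{corollary}

Admissible cuts in Dynkin type were studied in \cite{BFPPT}, and the tilted algebras with a given $\calg{A}$ were described in \cite{ABS,BOW}. Herschend and Iyama \cite[Proposition 3.3]{HI} identified algebras of global dimension at most two with algebraic cuts of quivers with potential; there the potential is given and must be homogeneous for the cut. Amiot and Oppermann \cite[Corollaries 3.2 and 3.16]{AO} proved that $\Clu_A\simeq\Clu_{k\Delta}$ if and only if the quiver with potential of $A$ mutates to $(\Delta,0)$, and that for trees this implies derived equivalence. Theorem~\ref{thm:structure} removes the potential from their criterion.

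The idea of excluding loops and $2$-cycles by the grading of $\HH_0$ is due to de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}, who applied it to mutations of certain graded $3$-Calabi--Yau algebras. We combine it with a theorem of Lenzing and apply it to all cluster-tilting objects of $\Clu_A$, whether or not they can be reached from $A$ by mutations.

\section{Preliminary results}\label{sec:prel}

Modules are right modules and paths are composed from left to right. Let $B=kQ/I$ with $I$ admissible, and let $\m$ be the arrow ideal. Put $\overline I=I/(\m I+I\m)$. By \cite[Section 1]{Bo}, the space $e_i\overline Ie_j$ is dual to $\Ext^2_B(S_i,S_j)$, and
\begin{equation}\label{eq:tor}
\Tor_3^B(B/\rad B,B/\rad B)\simeq(\m I\cap I\m)/(I^2+\m I\m).
\end{equation}
A \emph{system of minimal relations} is a subset $R$ of $\bigcup e_iIe_j$ which lifts a basis of $\overline I$. Iterating the equality $I=\gen R+\m I+I\m$ gives
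\begin{equation}\label{eq:gen}
I\subseteq\gen R+\m^N\quad\text{for all }N.
\end{equation}
We put $\Tr B=\rad B/[B,B]$, where $[B,B]$ is the linear span of the commutators. Thus $\HH_0(B)=k^{Q_0}\oplus\Tr B$. Lenzing's theorem \cite{Le} gives $\Tr B=0$ whenever $B$ has finite global dimension.

A \emph{potential} $W$ on $Q$ is a possibly infinite linear combination of oriented cycles of length at least three, taken up to rotation. Its \emph{Jacobian algebra} $\Jac(Q,W)$ is the quotient of the complete path algebra by the closed ideal generated by the cyclic derivatives $\partial_\alpha W$. We refer to \cite{DWZ} for right equivalence and mutation. The potential is \emph{non-degenerate} if no loop or $2$-cycle appears in $Q$ or after any sequence of mutations. When $\Jac(Q,W)$ is finite-dimensional, $W$ is \emph{rigid} if $\Tr\Jac(Q,W)=0$. Rigid potentials are non-degenerate \cite[Corollary 8.2]{DWZ}, and every cluster-tilted algebra is the Jacobian algebra of a rigid potential \cite{BIRS}.

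Factoring out the idempotents of all vertices outside a full subquiver $Q'$ is called \emph{restriction} to $Q'$. It turns $\Jac(Q,W)$ into $\Jac(Q',W')$, where $W'$ consists of the terms of $W$ lying in $Q'$. A \emph{quotient of $C$ by a set of arrows} $\Sigma$ is an algebra $\Jac(Q,W)/\gen\Sigma$, where $C\simeq\Jac(Q,W)$ and $\gen\Sigma$ is the closed ideal generated by $\Sigma$. This allows every presentation of $C$, because an automorphism of the complete path algebra carries Jacobian ideals to Jacobian ideals \cite[Proposition 3.7]{DWZ}.

Choose a presentation $A=kQ_A/I$ and a system $R$ of minimal relations. For each $\rho\in R$ from $i$ to $j$, add to $Q_A$ an arrow $\sigma_\rho\colon j\to i$. Denote the resulting quiver by $\widetilde Q_A$ and the set of new arrows by $\Sigma_A$, and put $W_A=\sum_\rho\rho\,\sigma_\rho$. If $\calg{A}$ is finite-dimensional, then
\begin{equation}\label{eq:keller}
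\calg{A}\simeq\Jac(\widetilde Q_A,W_A).
\end{equation}
In general the right hand side is the completion of $\calg{A}$ with respect to the tensor degree; see \cite[Theorem 6.10]{Ke} and \cite[Proposition 2.2]{HI}. The entry $(i,j)$ of $\KK_A^{-1}$ is $\sum_p(-1)^p\dim\Ext^p_A(S_i,S_j)$, so
\begin{equation}\label{eq:b}
\bb(A)=\bb(\widetilde Q_A).
\end{equation}

We also need the dg description of $\Clu_A$. Let $P\to A$ be a minimal projective bimodule resolution; it has length at most two. Put
$$
\theta=\Hom_{A^e}(P,A^e)[2],\qquad\Pi=\operatorname{T}_A(\theta).
$$
Then $\theta$ is a complex of finitely generated projective bimodules in degrees $-2,-1,0$, and $\Pi$ is a dg algebra in non-positive degrees with $H^0\Pi=\calg{A}$. We call the tensor degree on $\Pi$ the \emph{weight}. Let $\Der\Pi$ be the derived category, $\per\Pi$ the thick subcategory generated by $\Pi$, and $\Dfd\Pi$ the subcategory of modules with finite-dimensional total cohomology. If $\calg{A}$ is finite-dimensional, the following facts are known.
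\begin{itemize}
\item[(F1)] The category $\per\Pi$ is Hom-finite and contains $\Dfd\Pi$. There is a triangle equivalence $\Clu_A\simeq\per\Pi/\Dfd\Pi$ sending $A$ to $\Pi$. For $X,Y\in\Dfd\Pi$ there is a bifunctorial isomorphism $\dual\Hom(X,Y)\simeq\Hom(Y,X[3])$. See \cite[Sections 2 and 4.3]{Amiot}.
\item[(F2)] Let $\mathcal F\subseteq\per\Pi$ consist of the cones of morphisms in $\add\Pi$. The projection $\mathcal F\to\Clu_A$ is a $k$-linear equivalence \cite[Proposition 2.9]{Amiot}. The cluster-tilting objects correspond to the \emph{silting} objects in $\mathcal F$, that is, to the objects $T$ which generate $\per\Pi$ as a thick subcategory and satisfy $\Hom(T,T[m])=0$ for $m>0$ \cite[Corollary 5.12]{IY}. All basic silting objects have the same number of indecomposable summands \cite[Theorem 2.27]{AI}.
\end{itemize}

\section{Quivers of cluster-tilting objects}\label{sec:quivers}

In this section $\calg{A}$ is finite-dimensional and $A$ has $n$ simple modules. We transfer the weight grading to the endomorphism algebra of an arbitrary cluster-tilting object. We then compare the weights of its cycles with those of its relations.

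\subsection{Weights on rigid objects}

A dg $\Pi$-module is \emph{weighted} if it has a second $\mathbb Z$-grading which is compatible with the weights of $\Pi$ and preserved by the differential. Homogeneity always refers to this grading, and $w(x)$ is the weight of $x$. The next lemma is a variant of known gradability results for rigid objects, see \cite{AO2,Pan}. We prove it in the form we need.

\begin{lemma}\label{lem:gradable}
Let $X\in\mathcal F$ with $\Hom(X,X[1])=0$. Then $X$ is isomorphic to the cone of a weight-preserving map between finite sums of modules $e_i\Pi$ with shifted weights.
\end{lemma}

\begin{proof}
Write $X$ as the cone of $f\colon P_1\to P_0$, where $P_0$ and $P_1$ are finite sums of modules $e_i\Pi$. The space $V=\Hom(P_1,P_0)$ consists of matrices with entries in $\calg{A}$. For $h\in V$, the composition $X[-1]\to P_1\xrightarrow{h}P_0\to X$ vanishes. Since $\Hom(P_0,P_1[1])=0$, it follows that $h=g_0f+fg_1$ with $g_i\in\End(P_i)$. Hence the orbit of $f$ under $G=\Aut(P_0)\times\Aut(P_1)$ is open in $V$.

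The weights define actions of $k^*$ on $V$ and $G$, so $\widetilde G=G\rtimes k^*$ acts on $V$. The open $G$-orbit is unique and therefore $\widetilde G$-stable. Thus the stabilizer of $f$ in $\widetilde G$ maps onto $k^*$, and so does any of its maximal tori. We obtain a one-parameter subgroup $\lambda$ which fixes $f$ and projects to $t\mapsto t^N$ for some $N>0$.

The diagonal scalar matrices and $k^*$ generate a maximal torus of $\widetilde G$. After replacing $f$ by another point of its orbit, we may therefore assume
$$
\lambda(t)=\bigl(\operatorname{diag}(t^{u_a}),\operatorname{diag}(t^{v_b}),t^N\bigr).
$$
Then each non-zero entry $f_{ab}$ is homogeneous of weight $(v_b-u_a)/N$. This number is an integer, so it equals $\lfloor v_b/N\rfloor-\lfloor u_a/N\rfloor$. Give the generators of $P_0$ and $P_1$ the weights $\lfloor u_a/N\rfloor$ and $\lfloor v_b/N\rfloor$, and lift the entries of $f$ to homogeneous elements of $\Pi^0$.
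\end{proof}

Fix a basic cluster-tilting object of $\Clu_A$. By (F2) it lifts to a silting object $T=T_1\oplus\dots\oplus T_n$, and we take each indecomposable $T_i$ in the form given by Lemma~\ref{lem:gradable}. The dg endomorphism algebra $E$ of $T$ is weighted, and so is its truncation $\Gamma=\tau_{\leq0}E$, which is quasi-isomorphic to $E$. Hence
$$
B=H^0\Gamma\simeq\End_{\Clu_A}(T)
$$
is a $\mathbb Z$-graded algebra whose idempotents $e_1,\dots,e_n$ have weight $0$. Its radical is $k^*$-stable and thus homogeneous. We fix a presentation $B=kQ/I$ with homogeneous arrows and a homogeneous system $R$ of minimal relations. Arrows may have negative weight.

\subsection{Weights of cycles}

\begin{proposition}\label{prop:trace}
The space $\Tr B$ is concentrated in weights $\geq1$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the full dg category of dg $\Pi$-modules on the two objects $\Pi$ and $T$. Each of them generates $\per\Pi$, so the inclusions $\Pi\to\mathcal E\leftarrow E$ are Morita equivalences. They induce isomorphisms in Hochschild homology \cite[Theorem 5.2]{Ke2}, and these preserve weights because the inclusions do. The same holds for $\Gamma\to E$. For a dg algebra in non-positive degrees, the Hochschild complex shows that $\HH_0$ agrees with $\HH_0$ of its zeroth cohomology. We obtain an isomorphism of graded spaces
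$$
k^n\oplus\Tr B=\HH_0(B)\simeq\HH_0(\calg{A}).
$$
The right hand side has no negative weights. Its part of weight $0$ is $\HH_0(A)$, which has dimension $n$ by Lenzing's theorem. On the left, the summand $k^n$ has weight $0$. This proves the claim.
\end{proof}

\subsection{Weights of relations}

The tensor algebra $\Pi$ fits into an exact sequence
$$
0\to\Pi\otimes_A\theta\otimes_A\Pi\to\Pi\otimes_A\Pi\to\Pi\to0.
$$
Lift the first map to a weight-preserving map into $\Pi\otimes_AP\otimes_A\Pi$, and let $\mathbf P$ be its cone. This is a bimodule resolution of $\Pi$ built from finitely many shifts of bimodules $\Pi e_i\otimes_ke_j\Pi$. Its generators have weight $0$ and degree $0$, $-1$ or $-2$, or else weight $1$ and degree $-1$, $-2$ or $-3$.

Let $X,Y\in\Dfd\Pi$ be weighted. Up to weight-preserving homotopy equivalence, the resolution $X\otimes_\Pi\mathbf P$ of $X$ is a finite extension of shifts of modules $e_j\Pi$. Hence $\Hom(X,Y[m])$ is the direct sum of its homogeneous parts, and weights add under composition.

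\begin{lemma}\label{lem:cy}
Let $L\in\Dfd\Pi$ be weighted with $\End(L)=k$. Then the one-dimensional space $\Hom(L,L[3])$ has weight $-1$.
\end{lemma}

\begin{proof}
If $L$ is a simple $H^0\Pi$-module, this follows from the resolution $L\otimes_\Pi\mathbf P$, because all generators of $\mathbf P$ in degree $-3$ have weight $1$.

In general, a simple submodule of the lowest cohomology of $L$ gives a non-zero morphism $u\colon X\to L$, where $X$ is a shift of a simple module. We may take $u$ homogeneous. By (F1) there are non-zero linear forms $t_X$ on $\Hom(X,X[3])$ and $t_L$ on $\Hom(L,L[3])$ such that
$$
t_X(v\circ u)=t_L(u[3]\circ v)\quad\text{for all }v\colon L\to X[3],
$$
and this value is non-zero for some $v$. We may take $v$ homogeneous as well. The first case gives $w(u)+w(v)=-1$. So $u[3]\circ v$ is a non-zero element of weight $-1$.
\end{proof}

\begin{proposition}\label{prop:relations}
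For each $\rho\in R$ from $i$ to $j$ there is an arrow $\alpha\colon j\to i$ in $Q$ with $w(\rho)+w(\alpha)=1$.
\end{proposition}

\begin{proof}
Put the simple $B$-modules $S_i$ in weight $0$. The functor $-\otimes^{\mathbf L}_\Gamma T$ is an equivalence $\Der\Gamma\to\Der\Pi$. It sends $S_i$ to a weighted module $L_i$ with $\End(L_i)=k$. The space $\bigoplus_m\Hom(T,L_i[m])$ is one-dimensional and $T$ generates $\per\Pi$, so $L_i\in\Dfd\Pi$.

The $B$-modules form the heart of the standard $t$-structure of $\Der\Gamma$. Hence the natural map
$$
\Ext^m_B(S_i,S_j)\longrightarrow\Hom(L_i,L_j[m])
$$
is bijective for $m=1$ and injective for $m=2$, see \cite[3.1.17]{BBD}. It preserves weights, since it is induced by the weighted homomorphism $\Gamma\to B$ and the weighted bimodule $T$.

The relation $\rho$ gives a non-zero element of weight $-w(\rho)$ in $\Ext^2_B(S_i,S_j)$, and thus in $\Hom(L_i,L_j[2])$. By (F1), composition is a perfect pairing
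$$
\Hom(L_i,L_j[2])\times\Hom(L_j,L_i[1])\longrightarrow\Hom(L_i,L_i[3]).
$$
Its target has weight $-1$ by Lemma~\ref{lem:cy}. So the weight $w(\rho)-1$ occurs in $\Ext^1_B(S_j,S_i)$, which means that some arrow $j\to i$ has weight $1-w(\rho)$.
\end{proof}

\subsection{Loops and $2$-cycles}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For a full subquiver $Q'$ of $Q$, write $\rho'$ for the image of $\rho\in R$ in $kQ'$. If all $\rho'$ vanish, then by \eqref{eq:gen} the path algebra $kQ'$ is a quotient of $B$. Since $B$ is finite-dimensional, this is impossible when $Q'$ has an oriented cycle.

Suppose there is a loop at $i$, and let $Q'$ be the full subquiver on $\{i\}$. For any loop $\xi$, the commutative algebra $k[\xi]/(\xi^2)$ is a quotient of $B$. So $\xi$ is non-zero in $\Tr B$, and $w(\xi)\geq1$ by Proposition~\ref{prop:trace}. Thus all non-trivial paths in $Q'$ have positive weight. By Proposition~\ref{prop:relations}, each $\rho\in R$ from $i$ to $i$ has weight $1-w(\xi)\leq0$ for some loop $\xi$. Hence all $\rho'$ vanish, a contradiction.

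So $Q$ has no loops. By Proposition~\ref{prop:relations}, no $\rho\in R$ starts and ends at the same vertex.

Suppose now that $i$ and $j$ lie on a $2$-cycle, and let $Q'$ be the full subquiver on $\{i,j\}$, with arrow ideal $\m'$. Paths in $Q'$ with distinct ends have odd length, so all $\rho'$ lie in $(\m')^3$. Thus $kQ'/(\m')^3$ is a quotient of $B$. For a $2$-cycle $\alpha\beta$ in $Q'$, the sum of the coefficients of $\alpha\beta$ and $\beta\alpha$ is a linear form on this quotient which vanishes on commutators. Hence $\alpha\beta$ is non-zero in $\Tr B$, and $w(\alpha\beta)\geq1$.

Assume that a path $p$ occurs in some $\rho'$. By Proposition~\ref{prop:relations} there is an arrow $\alpha$ such that $p\alpha$ is a cycle of weight $1$ in $Q'$. But $p\alpha$ has length at least four, so it is a product of at least two $2$-cycles and has weight at least $2$. Therefore all $\rho'$ vanish, which is again a contradiction.

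It remains to prove non-degeneracy. By \cite[Theorem 6.12]{Ke}, $\Clu_A$ is equivalent to the cluster category of $(\widetilde Q_A,W_A)$, with $A$ corresponding to the canonical cluster-tilting object. By \cite[Theorem 3.2]{KY}, mutating a quiver with potential without loops and $2$-cycles preserves its cluster category and mutates the canonical object. By induction, every iterated mutation of $(\widetilde Q_A,W_A)$ has the quiver of a cluster-tilting object of $\Clu_A$, and so has no loops or $2$-cycles.
\end{proof}

\begin{corollary}\label{cor:acyclic}
Let $\calg{A}$ be finite-dimensional and let $\bb(A)$ be mutation equivalent to $\bb(\Delta)$ for an acyclic quiver $\Delta$. Then $\Clu_A\simeq\Clu_{k\Delta}$, and $\calg{A}$ is cluster-tilted of type $\Delta$.
\end{corollary}

\begin{proof}
If no cluster-tilting object of a $2$-Calabi--Yau category has loops or $2$-cycles, then mutation of these objects induces Fomin--Zelevinsky mutation of their quivers \cite[Theorem II.1.6]{BIRSc}. By Theorem~\ref{thm:structure} and \eqref{eq:b}, some cluster-tilting object of $\Clu_A$ therefore has quiver $\Delta$. An algebraic Hom-finite $2$-Calabi--Yau category with such an object is equivalent to $\Clu_{k\Delta}$, by the main theorem of \cite{KR}.
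\end{proof}

\section{Admissible cuts}\label{sec:cuts}

\subsection{Cuts of Jacobian algebras}

The \emph{weight} of a path in $\widetilde Q_A$ is the number of its arrows in $\Sigma_A$, counted with multiplicity. All terms of $W_A$ have weight $1$.

\begin{proposition}\label{prop:ab}
If $\calg{A}$ is finite-dimensional, then $\Sigma_A$ is a tight admissible cut of $\calg{A}$ with quotient $A$. Every oriented chordless cycle of $\widetilde Q_A$ occurs in $W_A$.
\end{proposition}

\begin{proof}
By \eqref{eq:keller} and \eqref{eq:gen} the quotient is $A$, and $|\Sigma_A|=r(A)$ by construction. Let $\gamma$ be an oriented chordless cycle. The restriction of $W_A$ to $\gamma$ has the form $\sum_mc_m\gamma^m$. It is non-zero, since its Jacobian algebra is finite-dimensional. If $c_m\neq0$, then $m\,w(\gamma)=1$. Hence $w(\gamma)=1$ and $c_1\neq0$.
\end{proof}

In the opposite direction we make no homogeneity assumption on the potential.

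\begin{proposition}\label{prop:bc}
Let $A\simeq\Jac(Q,W)/\gen\Sigma$ for any potential $W$ and any set of arrows $\Sigma$, where $A$ is finite-dimensional and $\gldim A\leq2$. Then $r(A)\leq|\Sigma|$. If equality holds, then $\widetilde Q_A\simeq Q$.
\end{proposition}

\begin{proof}
Let $W^{(0)}$ and $W^{(1)}$ consist of the terms of $W$ which pass through $\Sigma$ zero times and once, respectively. The quiver $Q_A$ is obtained from $Q$ by deleting $\Sigma$. Write $A=kQ_A/I$ and choose $N$ with $\m^N\subseteq I$. Delete from $W^{(0)}$ and $W^{(1)}$ all terms of length greater than $N+1$. Since $\m^{N+1}\subseteq\m I$, the space $\overline I$ is spanned by the elements
$$
\partial_\alpha W^{(0)}\quad(\alpha\notin\Sigma),\qquad\partial_\sigma W^{(1)}\quad(\sigma\in\Sigma).
$$
We show that those of the first kind vanish in $\overline I$. The element
$$
\omega=\sum_{\alpha\notin\Sigma}\alpha\,(\partial_\alpha W^{(0)})=\sum_{\alpha\notin\Sigma}(\partial_\alpha W^{(0)})\,\alpha
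$$
lies in $\m I\cap I\m$. By \eqref{eq:tor} and $\gldim A\leq2$, it lies in $I^2+\m I\m$. Since $I\subseteq\m^2$, we get $\omega\in\m(\m I+I\m)$. Comparing the paths which start with $\alpha$ gives $\partial_\alpha W^{(0)}\in\m I+I\m$.

So $\overline I$ is spanned by the $\partial_\sigma W^{(1)}$, and $r(A)\leq|\Sigma|$. If equality holds, these elements form a system of minimal relations. Since $\partial_\sigma W^{(1)}$ runs in the direction opposite to $\sigma$, we get $\widetilde Q_A\simeq Q$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $C$ be as in Theorem~\ref{thm:main}, and let $A$, with $\gldim A\leq2$, be the quotient of $C$ by an admissible cut $\Sigma$. If every arrow of $\Sigma$ lies on an oriented chordless cycle, then $\Sigma$ is tight.
\end{lemma}

\begin{proof}
The algebra $C$ is defined by a potential in which every oriented chordless cycle occurs. This is clear in case (ii). In cases (i) and (iii) it holds because the potential is non-degenerate \cite[Proposition 2.4]{GLS}. Hence the restriction of $C$ to such a cycle, of length $m$, is the path algebra of the cycle modulo all paths of length $m-1$. This property does not depend on the presentation.

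Let $\sigma\in\Sigma$ and let $\sigma p$ be an oriented chordless cycle. The restriction of $A$ to its vertices is the path algebra of the linear quiver $p$ with the single relation $p=0$. By \eqref{eq:gen}, $A$ has a minimal relation parallel to $p$. No other arrow of $Q$ is parallel to $\sigma$, so different arrows of $\Sigma$ give different relations. Thus $r(A)\geq|\Sigma|$, and Proposition~\ref{prop:bc} gives equality.
\end{proof}

\subsection{Cyclically oriented quivers}

We use the following property of a cyclically oriented quiver $Q$, proved in \cite[Proposition 3.6]{BT}.
\begin{itemize}
\item[(S)] If two different chordless cycles contain an arrow with ends $x$ and $y$, then their remaining vertices lie in different connected components of $Q\setminus\{x,y\}$.
\end{itemize}

\begin{proposition}\label{prop:cyc}
Let $\calg{A}$ be finite-dimensional and let $Q=\widetilde Q_A$ be cyclically oriented. After rescaling the arrows, $W_A$ is the sum of all chordless cycles of $Q$.
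\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ab}, each chordless cycle has weight $1$ and occurs in $W_A$. We claim that every other oriented cycle $\gamma$ has weight at least $2$. A cycle which repeats a vertex splits into two shorter ones. So we may assume that $\gamma$ has distinct vertices and $c\geq1$ chords.

Draw $\gamma$ as a convex polygon with its chords as diagonals. Let $\eta$ be a chord. On each side of $\eta$, a shortest walk which joins the ends of $\eta$ and avoids $\eta$ forms a chordless cycle with $\eta$. By (S), no chord crosses $\eta$. Hence the chords divide the polygon into $c+1$ cells. Each cell is bounded by a chordless cycle, which is oriented.

Call a cell positive if it is oriented in the same sense as $\gamma$, and negative otherwise. Let $\nu$ be the number of negative cells. Each chord separates a positive cell from a negative one, and all sides of a negative cell are chords. Thus $\nu\geq1$ and $c\geq3\nu$. Adding the weights of the positive cells and subtracting those of the negative ones gives
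$$
w(\gamma)=c+1-2\nu\geq\nu+1\geq2.
$$
So $W_A$ is a combination of the chordless cycles, with all coefficients non-zero.

Consider the bipartite incidence graph between chordless cycles and arrows. Suppose it contains a circuit $Z_1,\eta_1,\dots,Z_m,\eta_m$, and let $x,y$ be the ends of $\eta_m$. Each $Z_i\setminus\{x,y\}$ is connected, because $Z_i$ contains $\eta_m$ if it contains both $x$ and $y$. For $i<m$, the cycles $Z_i$ and $Z_{i+1}$ share an end of $\eta_i$ outside $\{x,y\}$. This contradicts (S) for $Z_1$ and $Z_m$.

The incidence graph is therefore a forest, and we can order the chordless cycles so that each shares at most one arrow with the union of its predecessors. Going through them in this order, we make each coefficient equal to $1$ by rescaling an arrow which lies on no earlier cycle.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
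Proposition~\ref{prop:ab} gives (a)$\Rightarrow$(b). Proposition~\ref{prop:bc} and \eqref{eq:b} give (b)$\Rightarrow$(c). Both implications hold for every Jacobian algebra $C$. The last assertion of the theorem is Lemma~\ref{lem:tight}.

Assume (c). In all three cases $Q$ has no loops or $2$-cycles, and the same is true of $\widetilde Q_A$ by Theorem~\ref{thm:structure}. So \eqref{eq:b} gives $\widetilde Q_A\simeq Q$.

In case (i), $Q$ is mutation equivalent to an acyclic quiver \cite{BMR}. By Corollary~\ref{cor:acyclic}, $\calg{A}$ is cluster-tilted. Two cluster-tilted algebras with the same quiver are isomorphic \cite[Corollary 2.4]{BIRS}, so (a) holds.

In case (ii), (a) follows from Proposition~\ref{prop:cyc} and \eqref{eq:keller}.

In case (iii), $W_A$ is a non-degenerate potential on $Q$ by Theorem~\ref{thm:structure}. It is therefore right equivalent to a non-zero scalar multiple of the potential of $C$, and (a) follows from \eqref{eq:keller}.
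\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cartan}]
By Theorem~\ref{thm:structure}, the spaces $\Ext^1_A(S_i,S_j)$ and $\Ext^2_A(S_i,S_j)$ vanish for $i=j$, and at most one of them is non-zero for $i\neq j$. So their dimensions can be read off from $\KK_A^{-1}$. The same applies to $A'$. We may thus identify $(\widetilde Q_A,\Sigma_A)$ and $(\widetilde Q_{A'},\Sigma_{A'})$ with one pair $(Q,\Sigma)$. By Theorem~\ref{thm:main}, $\calg{A'}\simeq\calg{A}$. Since this algebra is cluster-tilted, $\Tr\calg{A}=\Tr\calg{A'}=0$.

Choose $N\geq3$ with $\rad^{N-1}A=0$ and $\rad^{N-1}A'=0$. Let $V$ be the part of weight $1$ of $\Tr(kQ/\m^N)$. Let $G$ be the group of weight-preserving automorphisms of $kQ/\m^N$ which fix the vertices. It is open in the vector space of families $(u_\alpha)_{\alpha\in Q_1}$, where $u_\alpha\in\m/\m^N$ is parallel to $\alpha$ and has the same weight.

The map $G\to V$, $g\mapsto g(W_A)$, has the differential
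$$
(u_\alpha)\longmapsto\sum_\alpha u_\alpha\,\partial_\alpha W_A
$$
at the identity. Its cokernel is the part of weight $1$ of $\Tr(\calg{A}/\rad^N\calg{A})$, which is zero. Hence the orbit of $W_A$ is open in $V$, and so is that of $W_{A'}$. Two non-empty open subsets of $V$ meet, so $W_{A'}=g(W_A)$ in $V$ for some $g\in G$.

Let $I$ and $I'$ be the ideals of relations of $A$ and $A'$. The automorphism $g$ restricts to the part $kQ_A/\m^N$ of weight $0$. Taking cyclic derivatives with respect to the arrows of $\Sigma$ gives $I'\subseteq g(I)$ modulo $\m^{N-1}$. So $A$ is isomorphic to a quotient of $A'$. The two algebras have the same dimension, hence are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
If $A$ is derived equivalent to $k\Delta$, then $\calg{A}$ is cluster-tilted of type $\Delta$ \cite[Theorem 1.1]{BFPPT}. It is then finite-dimensional, and its quiver is mutation equivalent to $\Delta$ \cite{BMR}. Conversely, the two conditions give $\Clu_A\simeq\Clu_{k\Delta}$ by Corollary~\ref{cor:acyclic}. For a tree, this implies that $A$ is derived equivalent to $k\Delta$ \cite[Corollary 3.16]{AO}.
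\end{proof}

\subsection{Two examples}

Both quivers below contain the square
$$
x\xrightarrow{a_1}u\xrightarrow{b_1}y,\qquad x\xrightarrow{a_2}v\xrightarrow{b_2}y.
$$
The first example shows that cuts must be allowed to contain arrows outside the oriented chordless cycles. It also shows that (b)$\Rightarrow$(a) needs $\calg{A}$ to be finite-dimensional.

\begin{example}\label{ex:affine}
Let $Q$ consist of the square together with
$$
y\xrightarrow{q}x,\qquad y\xrightarrow{c}s\xrightarrow{h}x,\qquad x\xrightarrow{f}z\xrightarrow{g}s,
$$
and put $W=(a_1b_1+a_2b_2)q+a_1b_1ch+fgh$ and $C=\Jac(Q,W)$. Every oriented cycle passes through $x$. The relations $a_1b_1+a_2b_2$, $b_2q$, $a_1b_1c+fg$ and $gh$ annihilate all cycles starting at $x$. So $C$ is finite-dimensional.

The quotient $A$ by $\{q,c,g\}$ has the minimal relations $a_1b_1+a_2b_2$, $ha_1b_1$ and $hf$. They all end in sinks, so $\gldim A=2$. We have $W_A=W$, hence $\calg{A}\simeq C$. Mutation at $z,u,v,x,y$, in this order, turns $Q$ into a tree of type $\widetilde{\mathbb D}_5$. By Corollary~\ref{cor:acyclic}, $C$ is cluster-tilted.

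The oriented chordless cycles of $Q$ are $a_1b_1q$, $a_2b_2q$ and $fgh$. An admissible cut with quotient $A$ has three arrows and must leave the square intact. It therefore contains $c$, which lies on none of these cycles.

The quotient $A'$ by the admissible cut $\{a_1,a_2,h\}$ has the relations $b_1q$, $b_2q$ and $fg$. They do not overlap, so $\gldim A'=2$ and the cut is tight. Here $W_{A'}=W-a_1b_1ch$. Modulo $q,f,g$, the only relation of its Jacobian algebra is $a_1b_1+a_2b_2$. So no power of $a_1b_1ch$ vanishes, and $\calg{A'}$ is infinite-dimensional.
\end{example}

The second example shows that Theorem~\ref{thm:main} does not extend to all rigid Jacobian algebras, and that the potential in Theorem~\ref{thm:structure} need not be rigid. It is modelled on the two non-degenerate potentials found in \cite{GLS} for the torus with one marked point on its boundary.

\begin{example}\label{ex:rigid}
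Let $Q$ consist of the square, two arrows $q_1,q_2\colon y\to x$, and
$$
u\xrightarrow{d}v,\qquad y\xrightarrow{f_1}z_1\xrightarrow{g_1}u,\qquad v\xrightarrow{f_2}z_2\xrightarrow{g_2}x.
$$
For $t\in\{0,1\}$ let $C_t=\Jac(Q,W_t)$, where
$$
W_t=(a_1b_1+a_2b_2)q_1+a_1db_2q_2+b_1f_1g_1+a_2f_2g_2+t\,a_1b_1q_2.
$$
Both algebras have the same quotient $A$ by $\Sigma=\{b_1,a_2,q_2\}$, with relations
$$
f_1g_1+q_1a_1,\qquad f_2g_2+b_2q_1,\qquad a_1db_2.
$$
The leading terms $f_1g_1$, $f_2g_2$ and $a_1db_2$ have no overlaps, and only finitely many paths avoid them. Hence $A$ is finite-dimensional, and the resolution of \cite{AG} gives $\gldim A=2$ and $r(A)=3$. Moreover $W_A=W_0$.

In $C_t$, the relations $\partial_{b_1}W_t$ and $\partial_{a_2}W_t$ remove each passage of a path through $z_1$ or $z_2$ without changing its length. Put $p=a_1b_1$. Then $a_2b_2=-p$ and $a_1db_2=-tp$. The relations $a_2f_2=0$ and $b_2q_2a_1=0$ give
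$$
pq_1=-a_2b_2q_1=a_2f_2g_2=0,\qquad pq_2p=-a_2(b_2q_2a_1)b_1=0.
$$
It follows that $C_t$ is finite-dimensional and that $\Tr C_t$ is spanned by $pq_2$. In particular $\calg{A}\simeq C_0$, and $\Sigma$ is admissible by Proposition~\ref{prop:ab}.

In $\Tr C_1$ we have $pq_2=-a_1db_2q_2=-d(b_2q_2a_1)=0$, so $W_1$ is rigid. The quotient of $C_0$ by $d,q_1,f_1,g_1,f_2,g_2$ has only the relations $a_1b_1+a_2b_2$ and $b_2q_2a_1$. Up to rotation it has two cycles of length three, and these are subject only to $a_1b_1q_2+a_2b_2q_2=0$. So $\Tr C_0\neq0$.

Thus $A$ is the quotient of $C_1$ by a tight admissible cut and $\calg{A}$ is finite-dimensional, but $\calg{A}\not\simeq C_1$.
\end{example}

\end{document}
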